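\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\q}{\hspace*{\fill}{\bf Q.E.D.}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\title{Minimal upper bounds and degrees of constructibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose $\omega_1^{L[x]}$ is countable for every real $x$, and let $D$ be a countable set of reals closed under joins. We show that either $D$ has a minimal upper bound in the degrees of constructibility, or every $L[z]$ containing $D$ regards all of $D$ as ordinal definable from a single member. It follows that in Solovay's model over $L$ every countable set of degrees of constructibility has a minimal upper bound. Under projective determinacy the same holds for every ascending sequence that does not end up inside one $Q$-degree. The alternative also holds for hyperdegrees, in ZFC alone.
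\end{abstract}

\section{Introduction}

Welch \cite{W} proved the following about $\Delta^1_3$ reducibility.

\begin{theorem} Suppose every real has a sharp. If a countable set of $\Delta^1_3$-degrees has no minimal upper bound, then $\Delta^1_2(r)$-Determinacy holds for each real $r$ belonging to one of these degrees.
\end{theorem}

Our reals are the elements of $2^\omega$. We write $x\le_L y$ for $x\in L[y]$, and $x\le_{\hyp}y$ when $x$ is hyperarithmetic in $y$. Given a reducibility $\le_r$ and a set of reals $D$, a real $g$ is an {\em upper bound} for $D$ if $d\le_r g$ for each $d\in D$. It is a {\em minimal} one if no $h<_r g$ is an upper bound. Adding the zero real to $D$ and closing under $\oplus$ does not alter the upper bounds. We call $D$ {\em directed} if this has been done.

At the even projective levels there is no exceptional case. This is due to H.~Friedman \cite{HF} for $n=1$ and to Kechris \cite{K1} in general.

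\begin{theorem} $(PD)$ For $n\ge1$, each ascending sequence of $\Delta^1_{2n}$-degrees has a minimal upper bound.
\end{theorem}

Kechris \cite{K2} also treated sequences of $\Delta^1_3$-degrees lying in one $Q$-degree. Sacks \cite{Sa2} found minimal upper bounds for the hyperdegrees of any countable admissible set satisfying $\Sigma_1$-DC, and Lubarsky \cite{Lu} did so for certain admissible sets where $\Sigma_1$-DC fails.

We consider the same problem for $\le_L$. Minimal degrees of constructibility were found by Sacks \cite{Sa1}, and ascending sequences in particular generic extensions are studied in \cite{BH} and \cite{T}. Some assumption is needed if generic reals are to be available, and the usual one is
$$ (I)\qquad \omega_1^{L[x]}<\omega_1\ \mbox{ for every real }x. $$

{\em Question 1}\ \ Assuming $(I)$, does every countable set of degrees of constructibility have a minimal upper bound?

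We know of no earlier answer in any model of $(I)$. Forcing with pointed trees from $\bigcup_nL[d_n]$ controls only the reductions coded in that union. There is in general no fusion with which to show that these are all the reductions available to the generic real. We prove:

\begin{theorem}\label{main} Assume $(I)$, and let $D$ be countable and directed. Then at least one of the following holds.\\
a) $D$ has uncountably many minimal upper bounds in the degrees of constructibility.\\
b) For every real $z$ with $D\subseteq L[z]$ there is $d\in D$ such that every member of $D$ is ordinal definable from $d$ in $L[z]$.
\end{theorem}

This has the following consequences. For (iii) we use a relativized form of it.

\begin{theorem}\label{cons}
(i) Assume $(I)$, and that every real lies in a generic extension of $L$ by a partial order which is countable in $V$. Then every countable set of degrees of constructibility has a minimal upper bound. It has a least upper bound only if some finite join of its members is an upper bound.\\
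(ii) $(PD)$ A countable directed $D$ has a $\le_L$-minimal upper bound unless $D\subseteq Q_3(d)$ for some $d\in D$.\\
(iii) $(AD^{L(\R)})$ Every countable set of reals has a minimal upper bound for the reducibility ``$x$ is ordinal definable from $y$ in $L(\R)$''.
\end{theorem}

The hypotheses of (i) hold after the L\'evy collapse of an inaccessible over $L$ \cite{So}. So Question 1 has a positive answer in Solovay's model.

Under large cardinal assumptions our answer is not complete: we leave open the sets satisfying b). Proposition \ref{obst} shows that an independent sequence of $\Pi^1_2$ singletons would give a counterexample among them. We do not prove that such a sequence exists.

The method also gives a new positive result for hyperdegrees, with no admissibility requirement on $D$.

\begin{theorem}\label{hyp} $(ZFC)$ A countable directed $D$ either has a minimal upper bound in the hyperdegrees, or satisfies b) of Theorem \ref{main}.
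\end{theorem}

One step of our argument resembles Lemma 2.20 of \cite{W}. A real lying outside the inner model attached to the current condition is one of a perfect set of reals with the same definable behaviour, and this perfect set can be combined with pointedness. In \cite{W} the perfect set consists of candidates for the upper bound. Here it consists of substitutes for the next member of $D$. Pointedness takes the following form: a real below $g$ which bounds all the substitutes below $g$ must recover $g$. So a real strictly below $g$ misses some substitute, and we arrange that the one it misses is the true member of $D$.

The coding behind this form of pointedness is due to Groszek and Slaman \cite{GS}; see also \cite{LS}. We include a proof of the version we need. The set $Q_3$ appears as a bound on exceptional reals in a similar way in the work of Yu and Zhu \cite{YZ} on relative randomness.

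We prove Theorem \ref{hyp} first under $(I)$, together with Theorem \ref{main}, and discharge that assumption in the last paragraphs.

\section{}

Fix a set of ordinals $S$. The reader interested only in $\le_L$ may take $S=\emptyset$. Put $N(x)=L[S,x]$, and let $x\le_S y$ mean $x\in N(y)$. We assume
$$(I_S)\qquad \mbox{for every real $x$, $\omega_1$ is inaccessible in $N(x)$ and $N(x)\models CH$.}$$
For $S=\emptyset$ this is equivalent to $(I)$. Throughout, $\le_r$ is either $\le_S$, or else $\le_{\hyp}$, in which case $S=\emptyset$. In both cases $\le_r$ lies between $\le_{\hyp}$ and $\le_S$, and is absolute to each $N(x)$.

From the theory of forcing we need the following, for which see \cite{J}, Chapter 15.

\begin{theorem}\label{vop} (Vop\v{e}nka) Let $z$ be a real and let $H=\HOD_S^{N(z)}$. There are a partial order $\QQ\in H$, of size at most $2^{2^{\aleph_0}}$ in $N(z)$, and a filter $K\in N(z)$ which is $\QQ$-generic over $H$, with $z\in H[K]$.
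\end{theorem}

We also use two standard facts.

(F1) A nontrivial extension of $M$ by a partial order countable in $M$ is a Cohen extension of $M$. If $c$ is Cohen over $M$ and $d\in M[c]$ is a real, then $M[c]$ is an extension of $M[d]$ by a countable partial order.

(F2) If $B\subseteq C$ are inner models and $J$ is generic over $C$ for a partial order in $B$, then every real of $B[J]\cap C$ lies in $B$.

Let $D$ be countable and directed.

\begin{definition} $D$ is {\em free} if there are a bounded $A\subseteq\omega_1$, a partial order $\QQ\in L[S,A]$ whose field is an ordinal below $\omega_1$, and a filter $K$ which is $\QQ$-generic over $L[S,A]$, such that
$$D\subseteq L[S,A][K],\qquad\mbox{but}\qquad D\not\subseteq L[S,A,d]\ \mbox{ for every }d\in D.$$
\end{definition}

Here $\omega_1$ is that of $V$. We do not require $A$ to be constructible from members of $D$.

\begin{lemma}\label{od} Suppose $D\subseteq N(z)$, and there is no $d\in D$ such that every member of $D$ is ordinal definable from $S$ and $d$ in $N(z)$. Then $D$ is free.
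\end{lemma}
\pf Take $H,\QQ,K$ from Theorem \ref{vop}. By $(I_S)$ we may assume that the field of $\QQ$ is a countable ordinal. Let $A\in H$ be a bounded subset of $\omega_1$ coding $\QQ$ and a name for $z$. Then $K$ is generic over $L[S,A]$, and $D\subseteq N(z)\subseteq L[S,A][K]$. If $d\in D$, every element of $L[S,A,d]$ is ordinal definable from $S$ and $d$ in $N(z)$. Hence $D\not\subseteq L[S,A,d]$. \q

\begin{lemma}\label{cohen} Let $D$ be free and $\gamma<\omega_1$. There are a real $x$, computing a prewellordering of $\omega$ of length at least $\gamma$, and a real $c$ which is Cohen over $N(x)$, such that
$$(*)\qquad D\subseteq N(x)[c],\qquad\mbox{but}\qquad D\not\subseteq N(x\oplus d)\ \mbox{ for every }d\in D.$$
\end{lemma}
\pf Let $A,\QQ,K$ witness freeness and put $B=L[S,A]$. Choose a countable infinite $\theta\ge\gamma$ which includes $A$ and the field of $\QQ$. Since $B[K]\subseteq N(y)$ for some real $y$, there is a $\Coll(\omega,\theta)$-generic $J:\omega\to\theta$ over $B[K]$. Let $x$ code the sets $\{\langle m,n\rangle : J(m)\le J(n)\}$ and $J^{-1}[A]$. Then $N(x)=B[J]$.

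For $d\in D$ we have $N(x\oplus d)=L[S,A,d][J]$. By (F2), any member of $D$ in this model is already in $L[S,A,d]$. This gives the second half of $(*)$.

By the product lemma $K$ is generic over $N(x)$, where $\QQ$ is countable. The extension $N(x)[K]$ contains $D$, and so is nontrivial. Now apply (F1). \q

We turn to pointedness. Trees are subtrees of $2^{<\omega}$, and $[T]$ is the set of branches of $T$.

\begin{definition} A branch $b$ of a perfect tree $T$ is {\em two-sided} if, for each $j<2$, there are infinitely many $n$ such that $b\rest n$ is a splitting node of $T$ and $b(n)=j$.
\end{definition}

\begin{lemma}\label{code} ({\em cf.} \cite{GS}) Let $T$ be perfect, and let $e=\langle e_i : i<\omega\rangle$ be a sequence of reals. Suppose each node of $T$ is extended by some $e_i$ which is a two-sided branch of $T$. Then for every real $y$ there are $u_0,u_1\in[T]$, arithmetical in $T\oplus e\oplus y$, with $y\le_T e\oplus u_0\oplus u_1$.
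\end{lemma}
\pf Call $i$ {\em good} if $e_i$ is a two-sided branch of $T$ and $e_j\ne e_i$ for all $j<i$. We define good indices $i_m$ and an increasing sequence of integers $n_m$. Let $i_0,i_1$ be good. Given $i_m$ and $i_{m+1}$, let $n_m$ be the least $n$ exceeding all earlier $n_l$ such that

(1) $e_{i_m}\rest n$ is a splitting node of $T$, and $e_{i_m}(n)\ne y(m)$;\\
(2) $e_j\rest n\ne e_{i_{m+1}}\rest n$ for all $j<i_{m+1}$.

There is such an $n$, since (1) holds infinitely often and (2) holds for all large $n$. Let $i_{m+2}$ be the least good $i$ such that $e_i$ extends $(e_{i_m}\rest n_m)^\frown y(m)$. Put
$$u_0=\bigcup_{m\ \mathrm{even}}e_{i_m}\rest n_m,\qquad u_1=\bigcup_{m\ \mathrm{odd}}e_{i_m}\rest n_m.$$
These are branches of $T$, arithmetical in $T\oplus e\oplus y$.

To recover $y$, suppose $i_m$ is known and let $\epsilon$ be the parity of $m$. Then $n_m$ is the first place where $u_\epsilon$ differs from $e_{i_m}$, and $y(m)=u_\epsilon(n_m)$. Since $n_{m+1}>n_m$, we have $u_{1-\epsilon}\rest n_m=e_{i_{m+1}}\rest n_m$. So by (2), $i_{m+1}$ is the least $j$ with $e_j\rest n_m=u_{1-\epsilon}\rest n_m$. This procedure is recursive in $e\oplus u_0\oplus u_1$. \q

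The decoding makes no use of $T$. This matters because an upper bound for $D$ need not know the real $x$ of Lemma \ref{cohen}.

\begin{lemma}\label{point} Let $h<_r g$, and let $T\le_r g$ be perfect. Then $T$ has a branch $u\le_r g$ with $u\not\le_r h$.
\end{lemma}
\pf Suppose instead that every branch $u\le_r g$ satisfies $u\le_r h$. For $t\in T$ let $b_t$ be the branch through $t$ which turns alternately left and right at the successive splitting nodes from $t$ onwards. These branches are two-sided and uniformly recursive in $T$. In particular each $b_t\le_r h$.

{\em Claim}\ \ Some sequence $e\le_r h$ contains all the $b_t$.

\pf First let $\le_r$ be $\le_S$. The set $[T]\cap N(g)$ is uncountable in $N(g)$ and is included in $N(h)$. As $N(h)\models CH$, the models $N(h)\subseteq N(g)$ have the same $\omega_1$. Fix in $N(h)$ an enumeration of its reals in order type $\omega_1^{N(h)}$. The places at which the $b_t$ occur form a countable set in $N(g)$, and so are bounded. The corresponding initial segment is countable in $N(h)$, as required.

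Now let $\le_r$ be $\le_{\hyp}$, and let $\theta=\omega_1^g$ be the least $g$-admissible ordinal above $\omega$. If $\omega_1^h<\theta$, then a real hyperarithmetic in $g$ lists all reals hyperarithmetic in $h$. Diagonalizing inside $T$ against this list contradicts our supposition. So $\omega_1^h=\theta$. By $\Sigma_1$-collection in $L_\theta[g]$, all the $b_t$ lie in a single $L_\beta[h]$ with $\beta<\theta$. This set is countable in $L_\theta[h]$. \q{\bf (Claim)}

Apply Lemma \ref{code} with $y=g$. The resulting branches $u_0,u_1$ are $\le_r g$, and hence $\le_r h$. Thus $g\le_T e\oplus u_0\oplus u_1\le_r h$, a contradiction. \q

The next lemma supplies the perfect sets of substitutes.

\begin{lemma}\label{perf} Let $M$ be an inner model, and let the real $w$ code a list of the reals of $M$. Let $\tau\in M$ be a name for Cohen forcing, and suppose $s\in2^{<\omega}$ forces that $\tau$ is a real not in $M$. Then there is a perfect $T\le_{\hyp}w$ each of whose branches equals $\tau^{c}$ for some $c\supseteq s$ which is Cohen over $M$.
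\end{lemma}
\pf Arithmetically in $w$, list the dense open subsets of $2^{<\omega}$ lying in $M$ as $\langle E_n : n<\omega\rangle$. The relation $t\Vdash\rho\subseteq\tau$ between finite strings is coded by a real of $M$, and so is recursive in $w$. As $\tau$ is forced to be new, every $t\supseteq s$ has two extensions which force incompatible initial segments of $\tau$.

We can therefore choose, arithmetically in $w$, strings $s_a\supseteq s$ and $\rho_a$ for $a\in2^{<\omega}$, both increasing with $a$, so that $s_a\in E_{|a|}$, $s_a\Vdash\rho_a\subseteq\tau$, and $\rho_{a^\frown0}$ is incompatible with $\rho_{a^\frown1}$. Let $T$ consist of the initial segments of the $\rho_a$. A branch of $T$ has the form $\bigcup_n\rho_{f\rest n}$ with $f\in 2^\omega$, and this is $\tau^c$ for $c=\bigcup_ns_{f\rest n}$. \q

Until the end of the proof of Theorem \ref{build}, fix $x$ and $c$ satisfying $(*)$, with $c$ Cohen over $N(x)$. Put $M=N(x)$. Choose $0=d_0\le_Td_1\le_T\cdots$ in $D$, cofinal in $D$ under $\le_T$, so that
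$$d_{k+1}\notin M_k,\qquad\mbox{where }M_k=N(x\oplus d_k).$$
Then $M\subseteq M_k\subseteq M[c]$, so these models all have the same first uncountable cardinal, $\kappa$ say. By (F1), $M[c]$ is a Cohen extension of each $M_k$.

Let $\PP=\Coll(\omega,\kappa)$. From now on ``generic'', unqualified, means $\PP$-generic over $M$. A generic $G$ determines a surjection $\bar G:\omega\to\kappa$, and we set
$$g_G=x\oplus\{\langle m,n\rangle : \bar G(m)\le\bar G(n)\}.$$
Thus $N(g_G)=M[G]$. Let $\dot g$ be the canonical name for $g_G$. Let $\cal N$ be the set of nice $\PP$-names for reals in $M$, and $\cal E$ the set of dense open subsets of $\PP$ in $M$. Both belong to $M$ and are countable in $V$.

Our upper bound will be $g_G$ for a suitably chosen generic $G$.

\begin{definition} A {\em position of length $k$} is a sequence $\langle p,\sigma_0,\ldots,\sigma_k\rangle$, with $p\in\PP$ and each $\sigma_i\in\cal N$, such that\\
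(i) $p\Vdash\sigma_i\le_r\dot g$ for all $i\le k$;\\
(ii) there is a generic $G\ni p$ with $\sigma_i^G=d_i$ for all $i\le k$.\\
A generic as in (ii) is said to {\em realize} the position.
\end{definition}

\begin{lemma}\label{ext} Let $\langle p,\sigma_0,\ldots,\sigma_k\rangle$ be a position and let $\eta\in\cal N$. Then there is a position $\langle q,\sigma_0,\ldots,\sigma_k,\sigma\rangle$ with $q\le p$ and
$$q\Vdash\ \eta<_r\dot g\ \rightarrow\ \sigma\not\le_r\eta.$$
\end{lemma}
\pf Let $F\in M$ be the set of pairs $(q,\sigma)\in\PP\times\cal N$ such that $q\le p$ and
$$q\Vdash\ \sigma\le_r\dot g\ \wedge\ (\eta<_r\dot g\rightarrow\sigma\not\le_r\eta).$$
Let $X$ be the set of reals $u$ for which the following holds:

(1) there are $(q,\sigma)\in F$ and a filter $G\ni q$ on $\PP$, meeting every member of $\cal E$, with $\sigma^G=u$ and $\sigma_i^G=d_i$ for all $i\le k$.

We have to show that $d_{k+1}\in X$.

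{\em Claim}\ \ There is a formula $\varphi$, with parameters in $M_k$, such that whenever $c'$ is Cohen over $M_k$ and $u\in M_k[c']$ is a real, $u\in X$ if and only if $M_k[c']\models\varphi(u)$.

\pf Let $Z\in M$ be the transitive closure of $\{\PP,{\cal N},{\cal E},F\}$. It is countable in $V$. Statement (1) is $\Sigma^1_1$ in $u,d_0,\ldots,d_k$ and any real coding $(Z,\in)$. So it is absolute to every inner model which contains these objects and in which $Z$ is countable. By $(I_S)$, every condition of $\Coll(\omega,Z)$ lies in a filter generic over $M_k[c']$. We may thus let $\varphi(u)$ say that $\Coll(\omega,Z)$ forces (1). \q{\bf (Claim)}

Suppose $d_{k+1}\notin X$. The real $d_{k+1}$ lies in a Cohen extension of $M_k$, but not in $M_k$. So there are a Cohen name $\tau\in M_k$ and a condition $s$ which forces, over $M_k$, that $\tau$ is a new real and $\neg\varphi(\tau)$. By the Claim,

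(2) $\tau^{c'}\notin X$ for every $c'\supseteq s$ which is Cohen over $M_k$.

Let $G$ realize the given position, and put $g=g_G$ and $h=\eta^G$. Then $x\oplus d_k\le_r g$. Moreover

(3) some $w\le_r g$ lists the reals of $M_k$.

For $\le_S$ this holds because $M_k\subseteq N(g)$, $M_k$ has $\kappa$ reals, and $\kappa$ is countable in $N(g)$. For $\le_{\hyp}$ it holds because the reals of $M_k$ are those of $L_\kappa[x\oplus d_k]$, and $\kappa<\omega_1^g$.

By (2), (3) and Lemma \ref{perf}, there is a perfect $T\le_r g$ with $[T]\cap X=\emptyset$. If $h<_r g$, use Lemma \ref{point} to choose a branch $u\le_r g$ of $T$ with $u\not\le_r h$. Otherwise let $u$ be the leftmost branch of $T$. In either case $u\in M[G]$, say $u=\sigma^G$ with $\sigma\in\cal N$, and
$$M[G]\models\ u\le_r g\ \wedge\ (h<_r g\rightarrow u\not\le_r h).$$
Some $q\in G$ below $p$ forces this, so that $(q,\sigma)\in F$. But now $G$ witnesses (1) for $u$, which contradicts $[T]\cap X=\emptyset$. \q

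\begin{theorem}\label{build} If $D$ is free, then it has $\le_r$-minimal upper bounds of uncountably many different $r$-degrees. In particular it has no least upper bound.
\end{theorem}
\pf Take $x$ and $c$ from Lemma \ref{cohen}, and use the notation above. Enumerate $\cal N$ as $\langle\eta_k : k<\omega\rangle$ and $\cal E$ as $\langle E_k : k<\omega\rangle$. We define positions $\langle p_k,\sigma_0,\ldots,\sigma_k\rangle$ with $p_{k+1}\le p_k$.

Let $p_0$ be the empty condition, and let $\sigma_0$ be the canonical name for $d_0=0$. Given the position of length $k$, apply Lemma \ref{ext} with $\eta=\eta_k$ to obtain $q$ and $\sigma_{k+1}$. Take a generic realizing the new position, and in it choose $p_{k+1}\le q$ with $p_{k+1}\in E_k$. The same generic realizes $\langle p_{k+1},\sigma_0,\ldots,\sigma_{k+1}\rangle$.

The $p_k$ generate a generic filter $G$. Put $g=g_G$. We check that $\sigma_i^G=d_i$ for every $i$. Given $n$, some $p_k$ with $k\ge i$ decides $\sigma_i(n)$. That condition lies in a generic which evaluates $\sigma_i$ as $d_i$, so the value decided is $d_i(n)$. Since $p_i\Vdash\sigma_i\le_r\dot g$, we conclude that $d_i\le_r g$. Hence $g$ is an upper bound for $D$.

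Suppose $h<_r g$. Then $h\in M[G]$, so $h=\eta_k^G$ for some $k$. By the choice of $p_{k+1}$ we have $d_{k+1}=\sigma_{k+1}^G\not\le_r h$. Thus $h$ is not an upper bound, and $g$ is minimal.

Finally $x\le_Tg$, and $x$ may be chosen to compute a prewellordering of as large a countable length as we please. Each $r$-degree has only countably many reals below it. So uncountably many degrees arise in this way. \q

{\bf Proof of Theorem \ref{main}:} Take $S=\emptyset$. If b) fails then $D$ is free by Lemma \ref{od}, and Theorem \ref{build} gives a). \q

{\bf Proof of Theorem \ref{cons}:} We may assume that the set $D$ in question is directed.

(i) If $D\subseteq L[d]$ for some $d\in D$, then $d$ is its least upper bound. Suppose not. A real enumerating $D$ lies in some $L[K]$, where $K$ is generic over $L$ for a partial order whose field is an ordinal below $\omega_1$. So $D$ is free, with $S=A=\emptyset$, and Theorem \ref{build} applies.

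(ii) Under $PD$, for each real $d$ there is a Turing cone of $z$ such that the reals ordinal definable from $d$ in $L[z]$ are exactly those of $Q_3(d)$; see \cite{KMS}. Choose $z$ above $D$ and lying in these cones for all $d\in D$. If b) of Theorem \ref{main} holds, then this $z$ shows that $D\subseteq Q_3(d)$ for some $d\in D$.

(iii) We use the following consequences of $AD^{L(\R)}$ (see \cite{SW}). There is a set of ordinals $S$, ordinal definable in $L(\R)$, such that $\HOD_y^{L(\R)}=L[S,y]$ for every real $y$. Each of these models satisfies $CH$, and $\omega_1$ is measurable in it. Thus $(I_S)$ holds, and $\le_S$ is the reducibility in question.

If $D$ is free we are done, so suppose it is not. For a real $d\in N(z)$, let $C(z,d)$ be the set of reals ordinal definable from $S$ and $d$ in $N(z)$. This set and its canonical wellordering depend only on $d$ and the Turing degree of $z$. By Lemma \ref{od}, every $z$ above $D$ has $D\subseteq C(z,d)$ for some $d\in D$. The cone measure is a countably complete ultrafilter on the sets of Turing degrees in $L(\R)$, so a single $d$ serves on a cone.

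Let $C$ be the set of reals which belong to $C(z,d)$ for a cone of $z$. Order $C$ by letting $a$ precede $a'$ if it does so in $C(z,d)$ for a cone of $z$. By countable completeness this is a wellordering, and it is definable in $L(\R)$ from $S$ and $d$. So every member of $C$ is ordinal definable from $d$ in $L(\R)$. As $D\subseteq C$, the real $d$ is the least upper bound of $D$. \q

We next describe what can go wrong under alternative b).

\begin{proposition}\label{obst} Suppose $\{(n,a_n) : n<\omega\}$ is $\Pi^1_2$, and $a_n\notin L[\langle a_m : m\ne n\rangle]$ for every $n$. Then for some $E\subseteq\omega$ the set $\{a_n : n\in E\}$ has no $\le_L$-minimal upper bound.
\end{proposition}
\pf Let $a=\bigoplus_na_n$, and let $\omega\setminus E$ be the set of codes of finite initial segments of $a$. Every infinite subset of $\omega\setminus E$ computes $a$.

Let $g$ be an upper bound, and put $Y=\{n : a_n\in L[g]\}\supseteq E$. By Shoenfield absoluteness, $Y$ and $\langle a_n : n\in Y\rangle$ belong to $L[g]$. If $\omega\setminus Y$ were infinite we would have $a\in L[g]$, and so $Y=\omega$. Hence $Y$ is cofinite, and there is $n\in Y\setminus E$. The real coding $\langle a_m : m\in Y\setminus\{n\}\rangle$ is an upper bound lying in $L[g]$, and it does not construct $a_n$. \q

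S.~D.~Friedman \cite{SF} obtained from $0^\#$ a $\Pi^1_2$ singleton strictly between $0$ and $0^\#$ in degree of constructibility. We expect that his method also yields a sequence as above, and hence a negative answer to Question 1 when $0^\#$ exists. We have not verified this.

It remains to prove Theorem \ref{hyp}. Under $(I)$ it follows from Lemma \ref{od} and Theorem \ref{build}, with $\le_r$ taken as $\le_{\hyp}$. In general, suppose that $z$ witnesses the failure of b). In the argument for $D$ we used $(I)$ only to see that certain sets are countable. These were:

(1) the partial order $\QQ$ of Lemma \ref{od}, and the set of dense subsets of $\Coll(\omega,\theta)$ in $B[K]\subseteq L[z]$ in Lemma \ref{cohen};\\
(2) the set $Z$ of Lemma \ref{ext}, which includes $\cal N$ and $\cal E$, and the set of dense subsets of $\Coll(\omega,Z)$ in any Cohen extension of any $M_k$.

All of these are countable as soon as $\aleph_\omega^{L[z]}$ is. For (1), take $\gamma=\omega$; then $\theta$ can be chosen below $\aleph_3^{L[z]}$. We may also take $J$ generic over $L[z]$, so that $M=L[x]\subseteq L[z][J]$ and $\aleph_\omega^M\le\aleph_\omega^{L[z]}$. For (2), the models concerned are ccc extensions of $M$ which satisfy $GCH$, and in them these sets have size less than $\aleph_\omega^M$.

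Consequently $D$ has a $\le_{\hyp}$-minimal upper bound in any generic extension of $V$ in which $\aleph_\omega^{L[z]}$ is countable. Let $v\in V$ be a real enumerating $D$. The assertion that $g$ is such a bound quantifies only over reals hyperarithmetic in $g$, and so is uniformly arithmetical in the hyperjump of $g\oplus v$. The existence of such a $g$ is therefore a $\Sigma^1_2(v)$ statement. By Shoenfield absoluteness it holds in $V$. \q

\end{document}
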